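\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Arbitrary redistribution of a Bose-Einstein condensate by phase kicks of a quasiperiodic optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gross-Pitaevskii equation on the whole plane with an $N$-fold optical lattice subjected to $\pi$ phase kicks. For quasiperiodic lattices ($N=5$ or $N\ge7$) of any fixed nonzero depth, we prove that the kick times alone steer any state with the lattice symmetry arbitrarily close to any other such state of the same norm. In particular, every prescribed symmetric solitonic superlattice can be created. The result holds for repulsion of any strength, and for attraction below the Townes norm. If the standing waves are kicked separately, no symmetry is needed. For a noninteracting gas in a periodic lattice both statements are false.
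\end{abstract}

\maketitle

\section{Introduction}

Optical lattices (OLs) are a standard tool for shaping a Bose-Einstein condensate (BEC). Two-dimensional quasiperiodic OLs support gap solitons \cite{SM}, modulated OLs can hold attractive solitons \cite{BM}, and the beam phases of a quasiperiodic OL can now be programmed in time \cite{Neely}.

Burlak and Klimov \cite{BK} proposed to redistribute a condensate by $\pi$ phase kicks, which exchange the wells and barriers of the OL. In their simulations of the Gross-Pitaevskii (GP) equation, equally spaced kicks break a repulsive Gaussian packet into a solitonic superlattice. The pattern is dictated by the OL, and its peaks are weak in the five- and sevenfold lattices. For attraction they found one collapsing peak, and left the creation of several peaks open.

Which patterns can be produced is a question of controllability. Phase modulation has been used to prepare prescribed periodic states in experiments \cite{Dupont}, and numerically with interactions or in two dimensions \cite{Dionis}. The rigorous results closest to ours fall into two groups.

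The first group concerns linear equations with a confining potential. Bounded controls suffice when the spectrum is discrete \cite{CMSB}, and bound states can be controlled in the presence of a continuum \cite{Mirrahimi}. The second group uses several controls of unbounded amplitude. It includes phase imprinting \cite{DN,DP} and global approximate controllability of the linear and logarithmic equations \cite{BP,BCP}. Most recently it has been extended to polynomial nonlinearities on tori \cite{Ner1,BDR}, with exact controllability on the circle \cite{Ner2}. Neither group covers the kicked OL. Here there is no trap, the free spectrum is continuous, and the single control takes only two values, which may be arbitrarily small.

In this paper we determine the states that can be approached from a symmetric packet in the quasiperiodic model of Ref.~\cite{BK}, when the kick times are free. They are all the symmetric states of the same norm. To our knowledge this is new even without interactions. The method is to let the cloud expand until it is dilute, rearrange its momenta, and then reverse the expansion.

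Several ingredients are borrowed. Negative effective mass has been used to reverse the spreading of narrow-band packets \cite{Eiermann}, and pulse sequences can reverse part of a wave function \cite{MGS}. Chirped Bragg transitions are the mechanism of Bloch acceleration \cite{Peik}. Reversing the drift and then using commutators is an idea from the control of spin ensembles \cite{LK,BCR}, where chirped scalar controls have also been studied \cite{RABS}. Our main new step is a reversal that is accurate in phase over an arbitrary momentum disk, for arbitrarily long expansion, and in the presence of the nonlinearity.

Section II introduces the model and two general estimates. Section III states and proves the theorem, and treats the repulsive, attractive and periodic cases. Section IV gives our conclusions.

\section{Basic equations}

In the units of Ref.~\cite{BK}, with the constant part of the potential removed, the GP equation on $\mathbb R^2$ is
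\begin{equation}
i\partial_\tau\Phi=\big[-\nabla^2+V+G|\Phi|^2\big]\Phi,\qquad
V=\varepsilon\sum_{n=1}^N\cos\big(k^{(n)}\cdot r+\pi\theta(\tau)\big).
\label{GP}
\end{equation}
Here $\varepsilon>0$, $N\ge3$, and $k^{(n)}$ is the unit vector at angle $2\pi(n-1)/N$. The function $\theta$ takes the values $0$ and $1$, and each of its jumps is a kick.

We write $\|\cdot\|$ for the $L^2$ norm. The number $N_0=\|\Phi\|^2$ is called the norm of the condensate. Throughout, $N_0>0$ is arbitrary if $G=1$ or $G=0$. If $G=-1$, we assume that $N_0$ is below the norm $N_T\approx11.7$ of the Townes soliton.

Let $M=N$ for even $N$ and $M=2N$ for odd $N$. The set $K=\{\pm k^{(n)}\}$ is a regular $M$-gon. Let $\Gamma$ be its dihedral group and $\Lambda$ the additive group generated by $K$. For $N=5$ and $N\ge7$ the number $\cos(2\pi/M)$ is irrational, so $\Lambda$ is dense in the plane. For $N=3,4,6$ it is a lattice.

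Let $H=-\nabla^2$, which multiplies the Fourier transform by $|p|^2$. Let $E_\lambda=e^{i\lambda\cdot r}$, which shifts momenta by $\lambda$. Then
\[
V=u(\tau)W,\qquad W=\sum_{k\in K}E_k,\qquad u=\pm u_0,\qquad u_0=\varepsilon N/M .
\]
It is convenient to allow any piecewise continuous $u$ with $|u|\le u_0$. We call such a function a \emph{control}.

We use Dodson's theorems \cite{D1,D2}. For $u=0$ and $N_0$ as above, every $L^2$ solution is global and satisfies $\|\Phi\|_{L^4(\mathbb R\times\mathbb R^2)}\le C(N_0)$. It also scatters: $\|\Phi(\tau)-e^{-i\tau H}f_\pm\|\to0$ as $\tau\to\pm\infty$, for some $f_\pm\in L^2$.

\medskip\noindent\textbf{Lemma 1.}
\emph{(i) For every control the solution is global and conserves $N_0$. On every interval $I$,
\begin{equation}
\|\Phi\|_{L^4(I\times\mathbb R^2)}^4\le C\Big(1+\int_I|u|\,d\tau\Big).
\label{apriori}
\end{equation}
(ii) For $u=0$, solutions of norm $N_0$ that are close in $L^2$ at one time remain close for all times, uniformly in the solutions.
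(iii) On a finite interval, the solution for any control is a limit, in $L^\infty_\tau L^2$, of solutions with finitely many kicks and the same initial state.}

\emph{Proof.} We recall the standard stability argument \cite{TVZ}. Split the time axis into a bounded number of intervals on which a given uncontrolled solution has small $L^4$ norm. Strichartz estimates then show that a small change of the data, or a small forcing in $L^1_\tau L^2$, changes that solution by a proportional amount in $L^\infty_\tau L^2\cap L^4$. This gives (ii). It gives (i) if we treat $uW\Phi$ as a forcing on intervals where $\int|u|$ is a small constant.

For (iii), take $u_j=\pm u_0$ with the same integrals as $u$ over $j$ equal subintervals. Then $\int^\tau(u_j-u)\to0$ uniformly. The Duhamel integral of $(u_j-u)W\Phi$ tends to zero in $L^\infty_\tau L^2\cap L^4$. To see this, approximate $W\Phi$ in $L^1_\tau L^2$ by a smooth function and integrate by parts. The other terms in the equation for the difference of the solutions are absorbed by the same splitting argument. $\square$

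\medskip
We say that a control on $[\tau_1,\tau_2]$ \emph{carries $\psi$ to $\psi'$ with error $\eta$} if
\[
|\langle\psi',\Phi(\tau_2)\rangle-\langle\psi,\Phi(\tau_1)\rangle|\le\eta
\]
for every solution $\Phi$ of norm $N_0$. This relation is linear in $(\psi,\psi')$, even though the equation is not. Errors add under superposition and under concatenation of controls. Changing $\psi$ or $\psi'$ by $\eta$ in $L^2$ changes the error by at most $\sqrt{N_0}\,\eta$. If $\|\psi\|^2=\|\psi'\|^2=N_0$, then
\begin{equation}
\|\Phi(\tau_2)-\psi'\|^2\le\|\Phi(\tau_1)-\psi\|^2+2\eta .
\label{close}
\end{equation}
For $G=0$ the relation means $\|U\psi-\psi'\|\le\eta/\sqrt{N_0}$, where $U$ is the linear propagator.

\medskip\noindent\textbf{Lemma 2.}
\emph{Let $\chi$ be continuous in $H^2$ and piecewise $C^1$ in $L^2$ on $[\tau_1,\tau_2]$, and put $\mathcal R=(i\partial_\tau-H-uW)\chi$. Then $u$ carries $\chi(\tau_1)$ to $\chi(\tau_2)$ with error at most}
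\begin{equation}
C\|\mathcal R\|_{L^1_\tau L^2}+C|G|\Big(1+\int|u|\Big)^{1/2}\|\chi\|_{L^2_\tau L^\infty}.
\label{test}
\end{equation}

\emph{Proof.} Equation (\ref{GP}) and the inequality $\int|\Phi|^3\le\|\Phi\|\,\|\Phi\|_{L^4}^2$ give
\[
|\partial_\tau\langle\chi,\Phi\rangle|\le\|\Phi\|\big(\|\mathcal R\|+|G|\,\|\chi\|_\infty\|\Phi\|_{L^4}^2\big).
\]
Integrate, and use the Cauchy-Schwarz inequality and (\ref{apriori}). $\square$

\section{Analytical results}

\noindent\textbf{Theorem.}
\emph{Let $\|\Phi_0\|^2=\|\Phi_1\|^2=N_0$, with $G$ and $N_0$ as in Sec.~II. Let $\varepsilon>0$ and $\eta>0$.}

\emph{(a) Let $N=5$ or $N\ge7$, and let $\Phi_0,\Phi_1$ be $\Gamma$-invariant. There are a time $\tau_f$ and a finite sequence of kicks such that the solution of Eq.~(\ref{GP}) with $\Phi(0)=\Phi_0$ satisfies $\|\Phi(\tau_f)-\Phi_1\|<\eta$.}

\emph{(b) For the same $N$, suppose that each standing wave can be kicked separately by multiples of $\pi/2$. Then the conclusion holds without any symmetry assumption.}

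\emph{(c) For $N=3,4,6$ and $G=0$, both statements are false.}

\medskip
Equation (\ref{GP}) preserves $\Gamma$-invariance. Thus (a) identifies exactly the closure of the set reachable from an invariant state. Until Sec.~III\,F we assume $N=5$ or $N\ge7$.

\subsection{Chirped pulses}

Let $T$ be large and let $s=\tau/T$ be the slow time. On an interval $[s_-,s_+]$ consider
\begin{equation}
u=T^{-1/2}\sum_\nu a_\nu\,e^{i\beta_\nu(s)-iT\vartheta_\nu(s)},\qquad a_\nu=\sqrt{\rho|\kappa_\nu|},
\label{tones}
\end{equation}
where $\rho>0$ is fixed. The finitely many terms, called \emph{tones}, come in complex conjugate pairs $\nu,\bar\nu$. Each frequency $\omega_\nu=\vartheta_\nu'$ is an affine function of $s$ with slope $\kappa_\nu\ne0$, and different tones never have equal frequencies. Each $\beta_\nu$ is a fixed smooth real function plus a constant that may depend on $T$. For large $T$ we have $|u|\le u_0$, and $\int|u|\,d\tau=O(T^{1/2})$.

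We describe a wave by its amplitude $c$, defined by $\hat\chi(\tau,q)=e^{-i\tau|q|^2}c(\tau,q)$. The transition $q\to q+k$ has frequency $\Omega_k(q)=2q\cdot k+1$. The linear equation becomes
\[
i\partial_\tau c=T^{-1/2}\sum_{k,\nu}E_k\,v_{k\nu}\,c,\qquad
v_{k\nu}=a_\nu e^{i\beta_\nu+iT\phi_{k\nu}},\qquad
\phi_{k\nu}=s\Omega_k(q)-\vartheta_\nu(s).
\]
Define the detunings and the light shift by
\[
\Delta_{k\nu}(s,q)=\Omega_k(q)-\omega_\nu(s),\qquad L(s,q)=-\sum_{k,\nu}a_\nu^2/\Delta_{k\nu}(s,q).
\]
We consider a compact set $Z$ of momenta in one of two situations.

\emph{No crossing.} No detuning vanishes on $[s_-,s_+]\times Z$.

\emph{One crossing.} For one pair $(k,\nu)$ and every $q\in Z$, the detuning $\Delta_{k\nu}(s,q)$ vanishes at an interior time $s_*$. No other detuning at $q$ or $q+k$ vanishes, except the reverse one $\Delta_{-k,\bar\nu}(s,q+k)$.

In the second situation we drop the index $\nu$ and put $\sigma=\operatorname{sign}\kappa$. Let $L_1(s,q)$ and $L_2(s,q)$ be the light shifts at $q$ and $q+k$ without the resonant terms. With $\Omega=\Omega_k(q)$, put
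\begin{equation}
\Theta(\Omega)=s_*\Omega-\vartheta(s_*),\qquad\text{so that}\qquad\Theta'=s_*,\quad\Theta''=1/\kappa .
\label{Theta}
\end{equation}

\noindent\textbf{Lemma 3.}
\emph{Let $g$ be an amplitude supported in $Z$. With an error that tends to zero as $T\to\infty$, the control (\ref{tones}) carries $g$ to $g\exp(-i\int_{s_-}^{s_+}L\,ds)$ if there is no crossing. If there is one crossing, it carries $g$ to $E_k(Pg)+g'$, where $|g'|=e^{-\pi\rho}|g|$ and
\begin{equation}
P=t_\sigma\,e^{iT\Theta+i\beta(s_*)}\big[T|\kappa|(s_*-s_-)(s_+-s_*)\big]^{i\sigma\rho}
\exp\Big(-i\!\int_{s_-}^{s_*}\!L_1-i\!\int_{s_*}^{s_+}\!L_2\Big).
\label{jump}
\end{equation}
The constant $t_\sigma$ satisfies $|t_\sigma|^2=1-e^{-2\pi\rho}$.}

\emph{For $G=0$ this holds uniformly for $|g|\le1$. For $G\ne0$ it holds if $g=e^{-iTQ}g_0$, where $Q$ is a fixed real quadratic polynomial and $g_0$ is bounded in $C^\infty$, under one more condition. The matrix $\nabla^2Q+2sI$, and for one crossing also $\nabla^2Q+2sI-4k\otimes k/\kappa$, must differ from the zero matrix for all $s\in[s_-,s_+]$.}

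\emph{Proof.} We construct a test function for Lemma 2 in the case of one crossing. The other case is the same, with $c_0=g\exp(-i\int_{s_-}^sL)$ and no resonant term.

\emph{The resonant pair.} The Landau-Zener system
\[
iy_1'=\sqrt\rho\,e^{i\sigma z^2/2}y_2,\qquad iy_2'=\sqrt\rho\,e^{-i\sigma z^2/2}y_1
\]
is solved by parabolic cylinder functions \cite{Zener,DLMF}. It has a solution that equals, up to $O(1/|z|)$,
\[
(|z|^{-i\sigma\rho},\,0)\ \text{ as }z\to-\infty,\qquad
(e^{-\pi\rho}|z|^{-i\sigma\rho},\,t_\sigma|z|^{i\sigma\rho})\ \text{ as }z\to+\infty .
\]
The asymptotic series may be differentiated, and they give
\begin{equation}
y_1=Y_1+e^{i\sigma z^2/2}\tilde Y_1,\qquad y_2=Y_2+e^{-i\sigma z^2/2}\tilde Y_2 .
\label{symbols}
\end{equation}
Here all four functions $Y$ are bounded, and $|Y'(z)|\le C/(1+|z|)$. Put
\[
l_j=\int_{s_*}^sL_j,\quad b=\beta(s)-\beta(s_*)-l_1+l_2,\quad
z_0=\sqrt{T|\kappa|}\,(s-s_*),\quad z=z_0-\sigma b/z_0 .
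\]
Since $b$ vanishes at $s_*$, the quotient $b/z_0$ is $T^{-1/2}$ times a fixed smooth function. Therefore
\begin{equation}
\partial_\tau z=\sqrt{|\kappa|/T}+O(T^{-3/2}),\qquad
\sigma z^2/2=T(\Theta-\phi_{k\nu})-b+O(T^{-1}).
\label{z}
\end{equation}
Let $g_*=g\,e^{il_1(s_-)}|z_0(s_-)|^{i\sigma\rho}$. Define $c_0=c^{(1)}+E_kc^{(2)}$ by
\[
c^{(1)}=g_*e^{-il_1}y_1(z),\qquad c^{(2)}=g_*e^{-il_2+i\beta(s_*)+iT\Theta}y_2(z).
\]
By (\ref{z}), up to $O(T^{-3/2})$,
\[
i\partial_\tau c^{(1)}=T^{-1/2}\,\overline{v_{k\nu}}\,c^{(2)}+T^{-1}L_1c^{(1)},\qquad
i\partial_\tau c^{(2)}=T^{-1/2}v_{k\nu}c^{(1)}+T^{-1}L_2c^{(2)} .
\]
At $s_-$ and $s_+$, the function $c_0$ has the stated initial and final values up to $O(T^{-1/2})$.

\emph{Nonresonant terms.} Add
\[
c_1=-T^{-1/2}{\sum}'E_{k'}\frac{v_{k'\nu'}}{\Delta_{k'\nu'}}\,c_0 ,
\]
where, for each of the two components of $c_0$, the sum omits its resonant term. This cancels the residual of order $T^{-1/2}$.

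At order $T^{-1}$ the residual consists of the light shifts and of two-step transitions $(k',\nu')$, $(k'',\nu'')$. The latter arise when the potential acts on $c_1$, or when $\partial_\tau$ acts on the factor $c_0$ in $c_1$. The returning transitions, with $(k'',\nu'')=(-k',\bar\nu')$, are all of the first kind. They sum to $\sum' a_{\nu'}^2/\Delta_{k'\nu'}=-L_j$ and cancel the light shifts. Each other term has the form $T^{-1}E_{k'+k''}(we^{iT\phi})$, where $w=O(1)$, $\partial_\tau w=O(T^{-1/2})$, and
\[
\partial_s\phi=|q+k'+k''|^2-|q|^2-\omega_{\nu'}-\omega_{\nu''}.
\]
If $k''=-k'$, this is bounded away from zero. Otherwise it is a nonconstant affine function of $q$. In both cases, the set of $q$ with $|\partial_s\phi|\le\mu$ has area $O(\mu)$ within the support.

Take $\mu=T^{-1/5}$ and a smooth function $\zeta$ that vanishes near $0$ and equals $1$ outside $[-1,1]$. Let $c_2$ be the sum of the correctors
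\[
T^{-1}E_{k'+k''}\big[\zeta(\partial_s\phi/\mu)\,we^{iT\phi}/\partial_s\phi\big].
\]
The residual of $c=c_0+c_1+c_2$ then has $L^2$ norm
\[
O(T^{-1}\mu^{1/2}+T^{-3/2}\mu^{-1}+T^{-2}\mu^{-2})=O(T^{-11/10}).
\]
Hence $\|\mathcal R\|_{L^1_\tau L^2}\to0$. Also $c_1,c_2\to0$ in $L^2$. These bounds use only $Z$ and $\sup|g|$, so the case $G=0$ is proved.

\emph{Low density.} The term $c_2$ contributes $O(T^{-4/5})$ to $\|\chi\|_\infty$. In $c_0+c_1$ insert (\ref{symbols}) and (\ref{z}), and replace $Y(z)$ by $Y(z_0)$. The resulting error in $L^1_q$, and hence in $\|\chi\|_\infty$, is $O(T^{-1}\log T)$.

Since the phases $\phi_{k'\nu'}$ are affine in $q$, what remains is a finite sum of integrals
\[
\int e^{ir\cdot q-iTS(q)}\,Y(z_0)\,g_1(q)\,dq .
\]
Here $g_1$ is bounded in $C_c^\infty$, and $S$ is quadratic, with Hessian equal to one of the two matrices in the statement. Denote its eigenvalues by $e_j+2s$.

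On the support we have $|z_0|\le C\sqrt T$. There $Y$ is a sum of $O(\log T)$ dyadic pieces, each with a Fourier transform of bounded $L^1$ norm. So $Y(z_0)$ is a superposition of plane waves in $q$ of total weight $O(\log T)$. The usual bound for Gaussian oscillatory integrals now bounds each integral by
\[
C\log T\prod_{j=1,2}(1+T|e_j+2s|)^{-1/2}.
\]
At each $s$, one of the two eigenvalues is bounded away from zero. The square of this bound therefore has time integral $O(T^{-1}\log^3T)$. Altogether $\|\chi\|_{L^2_\tau L^\infty}=O(T^{-3/10})$, and the last term of (\ref{test}) is $O(T^{-1/20})$. $\square$

\subsection{Reversal of the expansion}

\noindent\textbf{Proposition 1.}
\emph{Let $D=\xi_1|p|^2+\xi_2|p|^4$ with real $\xi_1,\xi_2$. Let $g\in L^2$ and $\eta>0$. For all large $T$ there is a control that carries $e^{-iTH}g$ to $e^{iTH+iD}g$ with error $\eta$. For $G=0$, one control serves for all $g$ with $|\hat g|\le1$ and $\hat g$ supported in a given disk.}

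\medskip
The idea is to take thin strips of momenta one at a time. Each strip is lifted up a long ladder of Bragg transitions and brought back, while the other strips are only slightly disturbed.

\emph{Proof.} We may assume that $|\hat g|\le1$ and that $\hat g$ is supported in $2|p|\le R$, with $R$ an integer. For $G\ne0$ we may also assume that $\hat g$ is smooth. Put
\[
n=10R,\qquad\alpha=1-\cos(2\pi/M),\qquad j_0=\lceil(2R+2n+3)/\alpha\rceil .
\]
For small $d>0$, call $p$ \emph{good} if
\begin{equation}
\operatorname{dist}(2p\cdot k,\mathbb Z)\ge d,\qquad
\operatorname{dist}\big(2(p+lk)\cdot k'-2p\cdot k,\,2\mathbb Z\big)\ge d
\label{good}
\end{equation}
for all $k,k'\in K$ with $k'\ne\pm k$ and all integers $|l|\le j_0$. The other points of the disk have area $O(d)$.

Next take $\delta\ll d$ with $1/\delta$ an integer, and put $\rho=\delta^{-1/2}$ and $h=\delta/R$. The constants below may depend on $R$, $M$ and $d$, but not on $\delta$. For a given $k$ we write $x=2p\cdot k$. The transition $p+jk\to p+(j+1)k$ then has frequency $x+2j+1$.

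\emph{Step 1: the pulse sequence.} Consider the intervals $J\subset[-R,0]$ of the grid $\delta\mathbb Z$ that lie at distance at least $d/2$ from the integers. To each $J$ we assign one \emph{round} of slow duration $h$. The rounds are played in order of increasing $|x|$. They fit into $0\le s\le1$, and $u=0$ in the remaining time.

In round $J$, \emph{tone $j$} is a tone whose frequency runs once through $J+2j+1$, together with its conjugate. The tones $0\le j<m+n$ are played twice: first in increasing order (the ascent), then in decreasing order (the descent).
\begin{itemize}
\item Tones $j<m$ are \emph{quick}. They last $\delta^3$, have rising frequency both times, and overlap no other tone.
\item Tones $j\ge m$ are \emph{slow}. Their slope is $\kappa=nM/3$ in the ascent and $-\kappa$ in the descent, so they last $\delta/\kappa\le h/20$. They overlap, each starting $\delta^3$ after the preceding one.
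\end{itemize}
The ascent starts with the round. The descent starts after a delay $s_d\in[h/5,4h/5]$ from the start of the round, and runs without pause down to tone $j_0$. Its tones $j<j_0$ are played at the very end of the round.

The numbers $s_d$ and $m$, with $j_0<m=O(1/\delta)$, depend on $J$ and are chosen in Step 4. For small $\delta$, the ascent and each part of the descent take less than $h/10$. All phases $\beta$ vanish, except for a phase $\beta_J$ given to tone $j_0$ in the ascent.

\emph{Step 2: the paths of good momenta.} We follow the branch that makes the transition at every crossing. Say that $p$ is \emph{involved} in round $J$ if $x=2p\cdot k\in J+2j$ for some $k\in K$ and $j\ge0$. By (\ref{good}) this $k$ is unique. We call the directions $k'\ne\pm k$ transverse.

By (\ref{good}), the tones $j<j_0$ are detuned by at least $d/2$ from the transverse transitions at $p+lk$, $|l|\le j_0$. A tone $j\ge j_0$ has frequency at least $2j-R$, whereas
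\[
|\Omega_{k'}(p+lk)|\le R+1+2|l|(1-\alpha).
\]
So this tone is detuned by at least $\alpha j$ from the transverse transitions at $p+lk$, $0\le l\le j+n$. The same bound holds for all transitions at $p$ and $p-k$. There are therefore three possibilities.
\begin{itemize}
\item If $p$ is not involved, it meets no resonance.
\item If $x\in J+2j$ with $j\ge1$, then $j\le R<j_0$. Tone $j-1$ moves $p$ to $p-k$ in the ascent, and back in the descent.
\item If $x\in J$, the ascent lifts $p$ to $p+(m+n)k$, and the descent brings it back. The slow tones are crossed in the right order, at intervals $\delta^3$.
\end{itemize}
Each good $p$ is lifted exactly once for each of the $M/2$ lines $\pm k$. It is involved in at most $MR$ rounds.

Divide $[0,1]$ into $O(\delta^{-3})$ steps shorter than $\delta^3$, so that tones start and stop only at division points. Let $X$ be the finite symmetric set formed by the grid points in $[-R,R]$ and the values of $x$ for which a crossing falls on a division point. Remove thin neighborhoods of the lines $2p\cdot k\in X$ from the good set, and cut off $\hat g$ smoothly to what is left. This changes $g$ by an amount that tends to zero with $d$.

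The remaining set is a finite union of disjoint compact pieces. On each piece and each step, we are in one of the two situations of Lemma 3. We apply the lemma step by step, each time discarding $g'$ and replacing $t_\sigma$ by $t_\sigma/|t_\sigma|$. At any time the shifts of the pieces take $O(1/\delta)$ values. The total cost of these simplifications is thus $O(\delta^{-4}e^{-\pi\rho})$, which tends to zero with $\delta$.

\emph{Step 3: reduction to one variable.} After each round, every good momentum is back in place and has gained a phase factor. Let $P_J(x)$ be the factor that Lemma 3 gives for round $J$ if only the directions $\pm k$ are retained. It is an even function of $x=2p\cdot k$ alone.

If $p$ is not involved, its true factor is the product of $P_J(2p\cdot k)$ over the lines $\pm k$. If $p$ is involved, this product has one defect: it evaluates the transverse light shifts at $p$ instead of at the current momentum. Every tone has $\int a^2ds=\rho\delta$. By the detuning bounds of Step 2, both versions of the transverse phase are at most
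\[
C\rho\delta\Big(j_0/d+\sum_{j_0\le j<m+n}1/j\Big)=O\big(\delta^{1/2}\log(1/\delta)\big).
\]
Each $p$ is involved in a bounded number of rounds. Up to a phase error of this order, the total factor is therefore
\begin{equation}
\prod_{\pm k}\mathcal P(2p\cdot k),\qquad\mathcal P=\prod_JP_J .
\label{product}
\end{equation}

\emph{Step 4: tuning the phase.} Let $s_j^\uparrow(x)$ and $s_j^\downarrow(x)$ be the crossing times of tone $j$ in the ascent and descent of round $J$. By (\ref{jump}), for $x\in J$,
\[
\mathcal P(x)=C_J(T)\exp\big[-iTF(x)+i\ell(x)+i\beta_J(s^\uparrow_{j_0}(x))\big].
\]
Here $|C_J|=1$ and $F$ is a quadratic polynomial. The function $\ell$ is smooth off $X$ and independent of $T$ and of the phases $\beta$.

A downward transition uses the conjugate tone, which reverses the sign of $\Theta$. So round $J$ itself contributes
\[
F_J=\sum_j(\Theta_j^\downarrow-\Theta_j^\uparrow)(x+2j+1)
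\]
to $F$. By (\ref{Theta}),
\[
F_J'=\sum_j(s_j^\downarrow-s_j^\uparrow),\qquad F_J''=-2n/\kappa=-6/M ,
\]
since the quick tones cancel in $F_J''$.

At most $2R$ other rounds contribute to $F$ on $J$, each through a quick tone $j<j_0$. Their contributions are affine, with total slope at most $2Rh=2\delta$ in modulus. They do not depend on any of the parameters $m$ and $s_d$.

It follows that $F=-3x^2/M+\mathrm{const}$ on $J$, provided that $F_J'$ takes a prescribed value $b_J$ at the midpoint $x_J$ of $J$. This value is within $2\delta$ of $6|x_J|/M$, so $d/M\le b_J\le2R$. Choose $m+n=\lceil2b_J/h\rceil$. For $j\ge j_0$ we have $|s_j^\downarrow-s_j^\uparrow-s_d|\le h/10$. Hence
\[
F_J'\le0.6\,b_J+O(\delta)\ \text{ for }s_d=h/5,\qquad
F_J'\ge1.4\,b_J-O(\delta)\ \text{ for }s_d=4h/5 .
\]
By continuity, some intermediate $s_d$ gives exactly $b_J$.

The function $s_{j_0}^\uparrow$ is affine and nonconstant. We can therefore choose $\beta_J$, as a fixed smooth function plus a constant, so that outside the removed neighborhoods
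\[
\mathcal P(x)=\exp\Big[i(3T+\xi_1)\frac{x^2}{M}+i\xi_2\frac{x^4}{3M}\Big].
\]
For a regular polygon with even $M\ge6$,
\[
\sum_{\pm k}(2p\cdot k)^2=M|p|^2,\qquad\sum_{\pm k}(2p\cdot k)^4=3M|p|^4 .
\]
Thus (\ref{product}) equals $e^{3iT|p|^2+iD}$. Together with the free factor $e^{-iT|p|^2}$ for the duration of the sequence, this turns $e^{-iTH}g$ into $e^{iTH+iD}g$.

\emph{Step 5: the cloud never focuses.} It remains to check the matrix condition of Lemma 3. Initially $Q=|p|^2$. Each slow transition changes $\nabla^2Q$ by $-4k\otimes k/\kappa$. Each of the $O(1/\delta)$ quick transitions changes it by $O(\delta^2)$. All the matrices in question therefore have the form
\begin{equation}
2(1+s)I-\frac{24}{M}\sum_{\pm k}w_k\,k\otimes k+O(\delta),\qquad
w_k\in\Big\{0,\frac1{2n},\dots,1\Big\},
\label{hess}
\end{equation}
where $w_k$ is the completed fraction of the slow transitions along $\pm k$.

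If all $w_k$ equal $0$, the main part of (\ref{hess}) is $2(1+s)I$. If all equal $1$, it is $(2s-4)I$. Neither vanishes for $0\le s\le1$.

Otherwise the $w_k$ are not all equal, since at most one lies strictly between $0$ and $1$. Put $e=p/|p|$. The numbers $(e\cdot k)^2-\frac12$ are distinct by (\ref{good}), and their sum over the lines is zero. By the order of the rounds, $w_k$ is a nonincreasing function of these numbers. Hence
\[
\sum_{\pm k}w_k\big[(e\cdot k)^2-\tfrac12\big]<0 ,
\]
so $\sum w_k\,k\otimes k$ is not a multiple of $I$.

There are finitely many vectors $(w_k)$, independently of $\delta$. So the main part of (\ref{hess}) is uniformly separated from the zero matrix, and the condition holds for small $\delta$. Choosing $d$, then $\delta$, then the cutoff, and finally $T$ completes the proof. $\square$

\subsection{Redistribution of momenta}

In this subsection $G=0$. Let $\mathcal A$ be the operator-norm closure of the finite sums $\sum_{\lambda\in\Lambda}E_\lambda a_\lambda(p)$ with bounded measurable $a_\lambda$. By the Dyson series, this algebra contains all propagators. We use the seminorms
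\[
|B|_R=\sup\{\|Bg\|:\ |\hat g|\le1,\ \hat g=0\text{ for }|p|>R\}.
\]
Multiplication is jointly continuous in these seminorms on norm-bounded subsets of $\mathcal A$. Indeed, a finite sum maps each such class of functions $g$ into a multiple of a larger one.

Let $\mathcal S$ be the set of unitaries in $\mathcal A$ that are limits of propagators in these seminorms. It is a closed semigroup.

Let $A$ be a closed square centered at the origin of momentum space. A list $\lambda=(\lambda_1,\dots,\lambda_l)$ of points of $\Lambda$ is a \emph{frame} if the sets $\gamma(A+\lambda_j)$, with $\gamma\in\Gamma$ and $j\le l$, are pairwise disjoint. For a list $\varphi=(\varphi_1,\dots,\varphi_l)$ of waves with momenta in $A$, put
\[
[\varphi]_\lambda=\sum_{\gamma\in\Gamma}\gamma\sum_jE_{\lambda_j}\varphi_j .
\]

\noindent\textbf{Proposition 2.}
\emph{Let $\lambda,\lambda'$ be frames of length $l$, and let $\mathsf U$ be a unitary $l\times l$ matrix. Then some element of $\mathcal S$ maps $[\varphi]_\lambda$ to $[\mathsf U\varphi]_{\lambda'}$ for all $\varphi$.}

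\emph{Proof.} Apply Proposition 1 to $e^{-iTH}g$. It shows that a free flight of duration $2T$, followed by the reversal sequence, approximates $e^{iD}$. So $e^{iD}\in\mathcal S$ for all $\xi_1,\xi_2$. In particular, $\mathcal S$ contains the backward free evolution.

Let $\mathcal L$ be the set of Hermitian $B\in\mathcal A$ with $e^{itB}\in\mathcal S$ for all real $t$. By the Lie product formulas, $\mathcal L$ is a real vector space closed under $i[\cdot,\cdot]$. It is also closed under norm-bounded limits and under conjugation by $e^{iD}$.

We have $W\in\mathcal L$. Indeed, for $u=\pm u_0$,
\[
e^{i\tau H}e^{-i\tau(H+uW)}=1-iu\tau W_\tau+O(\tau^2),\qquad
W_\tau=\frac1\tau\int_0^\tau e^{itH}We^{-itH}dt .
\]
Since $W_\tau\to W$ boundedly as $\tau\to0$, powers of this operator approximate any $e^{itW}$.

Conjugating $W$ by $e^{iD}$ gives $\sum_kE_k\,e^{i\xi\cdot y(p,k)}\in\mathcal L$, where
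\[
y(p,k)=\big(|p+k|^2-|p|^2,\ |p+k|^4-|p|^4\big).
\]
Let $f$ be a bounded Borel function with $f(-y)=\overline{f(y)}$. Real combinations of the functions $e^{i\xi\cdot y}$ approximate $f$ boundedly almost everywhere, as one sees by using continuous approximants and Fej\'er means. The map $p\mapsto y$ has nonzero Jacobian almost everywhere. Hence $\sum_kE_kf(y(p,k))\in\mathcal L$.

Outside a null set, $y$ determines $|p|$ and $|p+k|$. It therefore determines the pair $(p,k)$ up to an orthogonal map. That map sends one element of $K$ to another, so it belongs to $\Gamma$. Also, reversing a transition changes $y$ to $-y$. Consequently $\mathcal L$ contains every $\Gamma$-invariant Hermitian operator $\sum_kE_k\,b_k(p)$ with bounded coefficients.

Now let $C$ and $C+\mu$ be two squares of one frame. We claim that for every complex $z$,
\begin{equation}
\sum_{\gamma}\gamma\,(zE_\mu1_C+\mathrm{h.c.})\,\gamma^{-1}\in\mathcal L ,
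\label{rot}
\end{equation}
where $1_C$ is the projection onto momenta in $C$.

Write $\mu$ as a sum of elements of $K$ with distinct partial sums $\mu_0=0,\mu_1,\dots,\mu$. For $p$ outside finitely many lines, the points $\gamma(p+\mu_j)$ are all distinct. So, up to a null set, $C$ is a countable disjoint union of pieces $C'$ for which the sets $\gamma(C'+\mu_j)$ are disjoint. The couplings between consecutive sets $C'+\mu_j$ belong to $\mathcal L$ and multiply like matrix units. Their iterated commutators give (\ref{rot}) for $C'$. Summing over the pieces proves the claim.

The operators (\ref{rot}) generate the special unitary group on the squares of a frame. Choose a distant frame $\lambda''$ such that both unions $\lambda\cup\lambda''$ and $\lambda'\cup\lambda''$ are frames. An element of $SU(2l)$ on the first union maps $[\varphi]_\lambda$ to $[\varphi]_{\lambda''}$. An element on the second union maps this to $[\mathsf U\varphi]_{\lambda'}$. $\square$

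\subsection{Repulsive interaction}

We now prove part (a) for $G=1$ and $G=0$. Let $f$ be the forward scattering state of the uncontrolled solution through $\Phi_0$. Let $g$ be the backward scattering state of the uncontrolled solution through $\Phi_1$. Both are $\Gamma$-invariant and have norm $N_0$.

Take a small square $A$, and a wave $\varphi_0$ whose Fourier transform lies in $C_c^\infty(A)$ and is close to $1_A$. Because $\Lambda$ is dense, translates $A+\lambda_j$ can fill almost all of any bounded part of a fundamental sector of $\Gamma$. Hence $f$ and $g$ are approximated as closely as we wish by
\[
f_1=[(v_j\varphi_0)]_\lambda,\qquad g_1=[(w_j\varphi_0)]_\lambda ,
\]
with the same frame $\lambda$ and with norm $N_0$. Then $|v|=|w|$, so $w=\mathsf Uv$ for a unitary matrix $\mathsf U$.

The list $-\lambda$ is a frame because $A=-A$. The list $3\lambda$ is a frame because each set $\gamma'A-\gamma A$ is convex and contains $0$. By Proposition 2 we can fix three controls, independent of $T$, that approximate the maps
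\[
[\varphi]_\lambda\mapsto[\varphi]_{-\lambda},\qquad
[\varphi]_{-\lambda}\mapsto[\mathsf U\varphi]_{3\lambda},\qquad
[\varphi]_{3\lambda}\mapsto[\varphi]_\lambda .
\]
The seminorms make these approximations uniform over all phase factors in momentum space.

Apply the three controls to $e^{-iTH}f_1$, separating them by two free flights of duration $T$. The phases combine by the identities
\begin{align*}
|p+\lambda_j|^2+|p-\lambda_j|^2&=2|p|^2+2|\lambda_j|^2,\\
2|p|^2+|p+3\lambda_j|^2&=3|p+\lambda_j|^2+6|\lambda_j|^2 .
\end{align*}
By Dirichlet's approximation theorem, we can let $T\to\infty$ along a sequence on which $e^{2iT|\lambda_j|^2}\to1$ for all $j$. Just before the second control, all components then have the common phase $e^{-2iT|p|^2}$, so $\mathsf U$ converts $v$ into $w$. After the third control the wave is close to $e^{-3iTH}g_1$.

The nonlinearity is negligible in these five stages. At the start of each stage take the ideal wave just computed, and let $\chi$ be its exact linear evolution. The ideal wave is a finite sum of fixed smooth packets with Fourier phases $e^{-iTS}$, where $\nabla^2S$ equals $2I$, $4I$ or $6I$. Its free evolution forward in time is therefore $O(1/T)$ in $L^\infty$. During a flight, the last term of (\ref{test}) is thus $O(T^{-1/2})$.

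During a fixed control we use the Dyson series. By Galilean invariance, each term is an integral of translates of the free wave, multiplied by factors of modulus one. This gives
\[
\|U(\tau)\psi\|_\infty\le e^{M\int|u|}\,\|e^{-i\tau H}\psi\|_\infty ,
\]
so the last term of (\ref{test}) is $O(1/T)$.

We have carried $e^{-iTH}f_1$ to $e^{-3iTH}g_1$ with arbitrarily small error. Proposition 1, with $D=0$ and $3T$ in place of $T$, carries this to $e^{3iTH}g_1$.

The full protocol is as follows. Let $\Phi_0$ evolve with $u=0$ for a time $T$, which brings it close to $e^{-iTH}f_1$. Apply the controls just constructed. By (\ref{close}), the state is now close to $e^{3iTH}g_1$. It is therefore close to the value at time $-3T$ of the uncontrolled solution through $\Phi_1$.

Finally set $u=0$ for a time $3T$. By Lemma 1(ii), whose bound is independent of $T$, the state ends close to $\Phi_1$. Lemma 1(iii) replaces the whole control by finitely many kicks. This proves (a) for $G\ge0$. $\square$

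\medskip
In particular, take for $\Phi_0$ a centered isotropic Gaussian in the five- or sevenfold OL of Ref.~\cite{BK}. Choose any finite symmetric set of sites and any radial peak profile, with an arbitrary complex amplitude on each orbit of sites. If the total norm is $N_0$, kicks produce this superlattice with any accuracy. The sites need not be minima of the OL.

Suppose also that the target is a stationary state of the static OL. Then continuous dependence on the data shows that it can be held, with any accuracy, for any prescribed finite time by ceasing to kick.

\subsection{Attractive interaction}

The sign of $G$ entered the proof only through Dodson's bound and scattering, which hold for $G=-1$ when $N_0<N_T$ \cite{D2}. The estimate (\ref{test}) involves only $|G|$. Part (a) therefore holds in this case too, and Lemma 1 excludes collapse along the way.

Below the Townes norm, any symmetric arrangement of peaks can thus be created from a single symmetric peak. This answers the multi-peak question of Ref.~\cite{BK} for that range of norms. We make no claim for $N_0\ge N_T$, which includes the collapsing packet simulated there.

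\subsection{Separate kicks and periodic lattices}

In part (b), rapid switching as in Lemma 1(iii) gives each standing wave an arbitrary small complex amplitude. The potentials $uW$ remain available, and so do small multiples of $zE_k+\mathrm{h.c.}$ Lemmas 1 and 2 and the Dyson bound extend to these potentials without change. It suffices to prove Proposition 2 with $\Gamma$ replaced by the trivial group.

As before, $zE_k+\mathrm{h.c.}\in\mathcal L$. Conjugation by $e^{iD}$ now gives $E_kb(p)+\mathrm{h.c.}\in\mathcal L$ for every bounded $b$ that is even under reflection in the line of $k$. To remove this last symmetry, fix $k'\ne\pm k$. Let $C$ be a small set, and let $C^*$ and $C^{**}$ be its mirror images in the lines of $k$ and $k'$. For $C$ near any point outside finitely many lines, the seven sets
\[
C,\quad C+k,\quad C+k',\quad C^*,\quad C^*+k,\quad C^{**},\quad C^{**}+k'
\]
are disjoint.

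The commutator of two couplings along $k'$ gives
\[
1_{(C\cup C^{**})+k'}-1_{C\cup C^{**}}\in\mathcal L .
\]
The commutator of this operator with $zE_k1_{C\cup C^*}+\mathrm{h.c.}$ is $izE_k1_C+\mathrm{h.c.}$ These couplings are all that the rest of the proof of Proposition 2 requires. Sections III\,D and III\,E then give (b). $\square$

For (c), let $G=0$ and $N=3,4$ or $6$, so that $\Lambda$ is a lattice. For any choice of the phases, Bloch's theorem conserves the quasimomentum density
\[
\sum_{\lambda\in\Lambda}|\hat\Phi(p+\lambda)|^2 .
\]
This density, as an element of $L^1(\mathbb R^2/\Lambda)$, depends continuously on $\Phi\in L^2$. Take two states of equal norm whose Fourier transforms are constant on small centered disks of different radii and vanish elsewhere. They are $\Gamma$-invariant and have different densities. Neither can be steered arbitrarily close to the other. $\square$

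\section{Conclusion}

We have proved that $\pi$ kicks of a quasiperiodic OL of fixed depth can approximately create every state that has the symmetry and the norm of a symmetric initial packet. With separate kicks of the standing waves, the norm is the only restriction. This holds on the untrapped plane, for repulsion of any strength and for attraction below the Townes norm. The superlattices observed in Ref.~\cite{BK} are thus particular cases of a general ability of the kicked lattice to prepare states. Quasiperiodicity is what makes this possible in the dilute regime, since it connects a dense set of momenta.

The accuracy is measured in $L^2$, and we have not estimated the duration or the number of kicks. We also leave open whether interactions can remove the obstruction in periodic lattices.

\end{document}
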